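\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\cE{\mathcal{E}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\title{Load percolation on the integer lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each edge of $\Z^d$ carries an independent random demand, which it divides between its endpoints so as to make the loads of the nodes as even as possible. We determine the dimensions in which this model exhibits load percolation, a phenomenon introduced by Hajek in 1996. For Poisson demands, it never occurs when $d\le2$, and it occurs for all sufficiently large means when $d\ge3$. In the latter case all nodes outside a sparse set have exactly the same load, and we find the asymptotic density of the exceptional set.
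\end{abstract}

\maketitle

\section{Introduction}

Put an independent $\mathrm{Poisson}(\lambda)$ amount of work on each edge of $\Z^3$, and let each edge divide its work between its two endpoints, fractions being allowed. Suppose that no edge gives any work to the more heavily loaded of its endpoints. This determines the load $x_v$ of every node $v$, and the mean load is $3\lambda$. How evenly is the work spread?

The loads cannot all be equal. With probability of order
\[
\lambda^{-1/2}(2/e)^{3\lambda},
\]
the six edges at the origin carry less than $3\lambda$ in total, and then the origin cannot reach the mean. Shortages and surpluses of this kind occur on every scale, and they might be expected to break the lattice into finite patches, each with a load of its own. A special case of Theorems~\ref{thm:main} and~\ref{thm:density} says that they do not, and that the obstruction at a single node accounts for almost all of the imbalance:

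\medskip
\begin{center}
\begin{minipage}{0.88\textwidth}
For large $\lambda$ there is a constant $\tau=3\lambda+o(1)$ such that $\P(x_0\neq\tau)$ has order $\lambda^{-1/2}(2/e)^{3\lambda}$, and almost surely there is an infinite connected set of nodes with load exactly $\tau$.
\end{minipage}
\end{center}

\subsection{Balanced loads on the lattice}

Let the \textbf{demands} $(m_e)$ be i.i.d.\ nonnegative random variables indexed by the edges of $\Z^d$, with mean $\mu\in(0,\infty)$. An \textbf{assignment} is a family of numbers $f_{e,v}\ge0$, one for each edge $e$ and endpoint $v\in e$, with $\sum_{v\in e}f_{e,v}=m_e$. Given a \textbf{baseload} $b\colon\Z^d\to[0,\infty)$, the \textbf{load} of $v$ is
\[
x_v=b_v+\sum_{e\ni v}f_{e,v}.
\]
The assignment and its load are \textbf{balanced} if $f_{e,v}=0$ whenever $e=\{u,v\}$ and $x_v>x_u$. The baseload is zero unless stated otherwise. The balanced load $x$ is then almost surely unique, although the assignment need not be; see \cite{Hajek96} and Lemma~\ref{lem:levels}.

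Hajek~\cite{Hajek96} introduced load percolation and showed that it is associated with infinite sets of nodes of identical load. We use the notion in the following form. \textbf{Load percolates} from $v$ if there are a balanced assignment $f$ and an infinite self-avoiding path $v=v_0,v_1,\dots$ such that
\begin{equation}\label{eq:path}
x_{v_i}=x_v\quad\text{and}\quad f_{\{v_i,v_{i+1}\},v_i}>0\qquad\text{for all }i\ge0.
\end{equation}
The second condition says that each node on the path can pass work to the next. It excludes trivial examples, such as an infinite cluster of nodes with no demand around them.

There is also a stronger property. The node $v$ \textbf{absorbs} $t>0$ if the same vector $x$ is a balanced load for the baseload $t\1_{\{v\}}$. In other words, $t$ extra units of work placed at $v$ escape to infinity without raising the load anywhere. This implies that load percolates from $v$ (Lemma~\ref{lem:absorb}). Our positive result establishes the stronger property, and our negative result rules out the weaker one.

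\subsection{Main results}

In dimensions $d\ge3$ we assume that the demands are concentrated around their mean:
\begin{equation}\label{eq:con}
\E\, e^{t(m_e/\mu-1)}\le e^{t^2/\lambda}\qquad\text{for all }|t|\le\lambda. \tag{Con}
\end{equation}
This holds for $\mathrm{Poisson}(\lambda)$ demands, and whenever $|m_e/\mu-1|\le\lambda^{-1/2}$. It also holds, with $\lambda$ proportional to $n$, for a sum of $n$ i.i.d.\ demands with an exponential moment.

\begin{thm}\label{thm:main}
For every $d\ge3$ there are $\lambda_0,c>0$ such that the following holds. If the demands satisfy \eqref{eq:con} with $\lambda\ge\lambda_0$, then there is a constant $\tau$ with $|\tau-d\mu|\le\mu e^{-c\lambda}$ and
\[
\P\big(x_0=\tau\text{ and the origin absorbs }\mu\big)\ge1-e^{-c\lambda}.
\]
In particular, load percolation occurs almost surely. Moreover, for all sufficiently large $r$, the probability that the origin lies in a component of $\{x>\tau\}$ or of $\{x<\tau\}$ of diameter greater than $r$ is at most $\exp(-r^c)$.
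\end{thm}

A node whose edges carry less than $\tau$ in total cannot have load $\tau$. For Poisson demands, nearly all exceptional nodes are of this kind.

\begin{thm}\label{thm:density}
Fix $d\ge3$, let the demands be $\mathrm{Poisson}(\lambda)$, and let $\tau$ be as in Theorem~\ref{thm:main}. As $\lambda\to\infty$,
\[
\P(x_0\ne\tau)=(1+o(1))\,\P\Big(\sum_{e\ni0}m_e<\tau\Big)=\Theta\big(\lambda^{-1/2}(2/e)^{d\lambda}\big).
\]
\end{thm}

Both theorems are proved in Section~\ref{sec:high}. A path as in \eqref{eq:path} uses only edges of positive demand, so there is no load percolation for Poisson demands when $1-e^{-\lambda}$ is below the critical probability of bond percolation. Thus the Poisson model has a phase transition in every dimension $d\ge3$. In lower dimensions it has none.

\begin{thm}\label{thm:low}
Let $d\in\{1,2\}$. Suppose that the law of the demands has finite mean and has no atom at the supremum of its support. Then almost surely load does not percolate from any node.
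\end{thm}

This covers Poisson demands of every mean, as well as all atomless laws of finite mean. Some hypothesis is necessary, since load percolates in every dimension when the demands are constant. The proof is in Section~\ref{sec:low}.

\subsection{Related works}

Hajek studied balanced loads on finite networks in \cite{Hajek90} and on infinite ones in \cite{Hajek96}. The second paper proves uniqueness of the balanced load on lattices and an FKG-type inequality, and develops a method for computing the law of the load on trees. Anantharam and Salez~\cite{AS} proved convergence of the load distribution along locally convergent sequences of sparse graphs, and Delgosha and Anantharam~\cite{DA} treated hypergraphs. We know of no earlier result that decides whether load percolates for Poisson demands of large mean on $\Z^d$, for any $d\ge2$.

The level sets of a balanced load solve minimum cut problems, as in total variation denoising~\cite{Chambolle}. They are therefore ground states of an Ising ferromagnet in a random field, and the dimension dependence above is the one suggested by the argument of Imry and Ma~\cite{IM}. For the random field Ising model, Aizenman and Wehr~\cite{AW} proved that there is no first-order transition in the plane. Lemma~\ref{lem:AW} adapts their argument, using a perturbation of size $1/n$ in a box of side $n$ as in \cite{AP}. That lemma concerns one fixed level, whereas the level in \eqref{eq:path} is random and the amounts that can be passed along the path may tend to zero. We handle both points with a theorem of Gandolfi, Keane and Russo~\cite{GKR}.

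For $d\ge3$, long-range order in the random field Ising model was proved by Imbrie~\cite{Imbrie} and by Bricmont and Kupiainen~\cite{BK}, after work of Fisher, Fr\"ohlich and Spencer~\cite{FFS}. Ding and Zhuang~\cite{DZ} found a short proof. These results concern symmetric fields, for which the location of the transition is known in advance. Here the field is asymmetric and is a function of the couplings, some of which may vanish, and the level $\tau$ has to be constructed. We do this one scale at a time, in the spirit of Pirogov--Sinai theory~\cite{Zahradnik}. Verifying Hall's condition through estimates on dyadic cubes is a technique of Laczkovich~\cite{Laczkovich}; Elboim, Spinka and Yakir~\cite{ESY} do so with cubes whose size is adapted to the local disorder. We also use a lattice animal bound of the kind found in \cite{CGGK} and the cycle space approach to contours from \cite{Timar}.

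\section{Load percolation in $d\ge3$}\label{sec:high}

In Section~\ref{sec:det} we describe the level sets of $x$ by finite sets that violate Hall's condition, which we call droplets. In Section~\ref{sec:field} we incorporate the small droplets into an effective field. Section~\ref{sec:exclude} shows that large droplets cannot exist when this field is regular, and Section~\ref{sec:prob} shows that it is regular with high probability if its mean is small. We choose the level in Section~\ref{sec:proof} and prove Theorem~\ref{thm:density} in Section~\ref{sec:density}.

Distances and diameters are taken in the $\ell^\infty$ metric, while adjacency and connectedness refer to the nearest-neighbor graph. We write $\partial T$ for the set of edges with exactly one endpoint in $T$. For a function $\varphi$ on nodes or edges, $\varphi(T)$ is its sum over $T$. The positive constants $C,c$ depend only on $d$.

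\subsection{A deterministic balancing condition}\label{sec:det}

This subsection applies in every dimension and uses only that $\mu<\infty$. Given a \textbf{level} $\tau\in\R$ and a finite set $T$, put
\[
h(v)=\tfrac12\sum_{e\ni v}m_e-\tau,\qquad W^\pm(T)=\pm h(T)-\tfrac12m(\partial T),\qquad W^\pm_*(T)=W^\pm(T)+\mu\1_{\{0\in T\}}.
\]
For $S\subset T$ we have
\begin{align}
W^+(T)-W^+(T\setminus S)&=m\big(\text{edges inside $T$ that meet $S$}\big)-\tau|S|,\label{eq:plus}\\
W^-(T)-W^-(T\setminus S)&=\tau|S|-m\big(\text{edges that meet $S$ but not $T\setminus S$}\big).\label{eq:minus}
\end{align}
Thus $W^+(T)>0$ means that $T$ holds too much demand for all its loads to be at most $\tau$, and $W^-(T)>0$ means that it has access to too little for all its loads to be at least $\tau$.

Let $F$ be one of the four functions $W^\pm,W^\pm_*$. A finite set $T$ is an \textbf{$F$-droplet} if $F(T)>F(T')$ for all $T'\subsetneq T$. A \textbf{$\pm$droplet} is a $W^\pm$-droplet, and a \textbf{droplet} is either of these two. A \textbf{rooted droplet} is a connected $W^+_*$-droplet or $W^-_*$-droplet that contains the origin. Every $\pm$droplet is a $W_*^\pm$-droplet, so every connected droplet containing the origin is rooted. By \eqref{eq:plus}, a $+$droplet remains one if the demands are raised or the level is lowered. By \eqref{eq:minus}, the opposite holds for $-$droplets.

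\begin{lemma}\label{lem:droplets}
\begin{enumerate}[(i)]
\item If $T$ is an $F$-droplet and $Y$ is finite, then $F(Y\cup T)\ge F(Y)$, with strict inequality unless $T\subset Y$.
\item Finite unions and connected components of $F$-droplets are $F$-droplets.
\item An inclusion-minimal maximizer of $F$ among the subsets of a finite set $\Lambda$ is an $F$-droplet, and it contains every $F$-droplet in $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $T\mapsto m(\partial T)$ is submodular, so $F(Y\cup T)-F(Y)\ge F(T)-F(Y\cap T)$. This gives (i). The claim about unions and part (iii) follow from (i). The claim about components holds because $F$ is additive over disjoint sets with no edge between them.
\end{proof}

\begin{lemma}\label{lem:levels}
For any demands, a balanced load $x$ exists, and it satisfies $x>\tau$ on every $+$droplet and $x<\tau$ on every $-$droplet. Almost surely $x$ is unique and, for all $\tau$, the set $\{x>\tau\}$ is the union of the $+$droplets and $\{x<\tau\}$ is the union of the $-$droplets.
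\end{lemma}

\begin{proof}
For a box $\Lambda$, assign the demands of the edges inside $\Lambda$ so as to minimize the sum of the squared loads. This assignment is balanced; call its load $y^\Lambda$. A subsequential limit as $\Lambda\uparrow\Z^d$ is a balanced assignment on $\Z^d$.

Let $x$ be any balanced load, let $T$ be a $+$droplet, and put $S=T\cap\{x\le\tau\}$. Every edge inside $T$ that meets $S$ gives its whole demand to $S$. Since $x(S)\le\tau|S|$, the right side of \eqref{eq:plus} is at most zero, and so $S=\emptyset$. If $T$ is a $-$droplet, put $S=T\cap\{x\ge\tau\}$. The edges that meet $T\setminus S$ give nothing to $S$, and \eqref{eq:minus} again forces $S=\emptyset$.

Let $\underline x_v$ be the supremum of the levels at which $v$ lies in a $+$droplet, and let $\overline x_v$ be the infimum of the levels at which it lies in a $-$droplet. We have shown that $\underline x\le x\le\overline x$. The nodes of $T=\{y^\Lambda>\tau\}$ receive work only from edges inside $T$, so $T$ is a $+$droplet by \eqref{eq:plus}. Hence $y^\Lambda\le\underline x$ on $\Lambda$. Let $z^\Lambda$ be a balanced load on $\Lambda$ when, in addition, each edge of $\partial\Lambda$ gives its whole demand to its inner endpoint. Every edge that meets $\{z^\Lambda<\tau\}$ gives its whole demand to that set, which is therefore a $-$droplet by \eqref{eq:minus}. Hence $z^\Lambda\ge\overline x$ on $\Lambda$, and
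\[
\sum_{v\in\Lambda}(\overline x_v-\underline x_v)\le z^\Lambda(\Lambda)-y^\Lambda(\Lambda)=m(\partial\Lambda).
\]
Both fields are stationary. Taking expectations and letting $\Lambda$ grow gives $\underline x=\overline x$ almost surely, which proves the remaining claims.
\end{proof}

\begin{lemma}\label{lem:absorb}
Almost surely, if there is no rooted droplet at level $\tau$, then $x_0=\tau$ and the origin absorbs $\mu$. Load percolates from every node that absorbs some $t>0$.
\end{lemma}

\begin{proof}
Suppose that there is no rooted droplet at level $\tau$. Then $x_0=\tau$ by Lemmas~\ref{lem:droplets}(ii) and~\ref{lem:levels}. Construct $y^\Lambda$ as above, now with baseload $\mu\1_{\{0\}}$, and let $x'$ be the load of a subsequential limit. As before, $\{y^\Lambda>\sigma\}$ is a $W_*^+$-droplet at level $\sigma$, and $x'>\sigma$ on every $+$droplet at level $\sigma$. The latter gives $x'\ge x$.

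To prove $x'\le x$, it suffices to show that $x>\sigma$ on every $W^+_*$-droplet $T$ at level $\sigma$. The set $S=T\cap\{x\le\sigma\}$ does not contain the origin. This is clear if $\sigma<\tau$. If $\sigma\ge\tau$, then $T$ is also a $W_*^+$-droplet at level $\tau$, and so $0\notin T$. Therefore $W_*^+(T)-W_*^+(T\setminus S)$ is given by \eqref{eq:plus}, and $S=\emptyset$ as in the previous proof. Thus $x'=x$.

Now suppose that $v$ absorbs $t$. Let $f$ and $f'$ be balanced assignments with load $x$, for the baseloads $0$ and $t\1_{\{v\}}$ respectively. Regard $f_{e,u}-f'_{e,u}$ as a flow along $e$ out of $u$. This flow vanishes on edges whose endpoints have different loads, and its net outflow is $t$ at $v$ and zero elsewhere. So infinitely many nodes can be reached from $v$ along edges of positive flow, and K\H{o}nig's lemma gives a path as in \eqref{eq:path}.
\end{proof}

\subsection{Constructing the effective field}\label{sec:field}

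For the rest of Section~\ref{sec:high} we assume $d\ge3$ and \eqref{eq:con}, and we rescale so that $\mu=1$. We fix a small constant $\eta=\eta(d)$, and then a large $L=L(d)$ and a small $c_1=c_1(d)$. In Section~\ref{sec:exclude}, and wherever $C\eta$ appears, the constant $C$ does not depend on $\eta$. Let $\ell_0$ be a power of two with
\begin{equation}\label{eq:l0}
L\le\ell_0\le e^{c_1\lambda}.
\end{equation}
For $j\ge0$ define
\[
\ell_{j+1}=\ell_j^{8d(d+3)},\qquad r_j=\ell_j^{4d},\qquad\text{so that}\quad r_j^{d+3}=\ell_{j+1}^{1/2}.
\]
We also put $\ell_{-1}=-1$ and $r_{-1}=1$. Our goal is the following statement.

\begin{prop}\label{prop:main}
There is a level $\tau$ with $|\tau-d|\le\ell_1^{-2}$ at which
\[
\P(\text{there is a rooted droplet})\le\ell_0^{-1},
\]
and, for every $r\ge10\ell_1$,
\[
\P(\text{there is a rooted droplet of diameter greater than }r)\le\exp(-r^c).
\]
\end{prop}

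We consider only levels with $|\tau-d|\le\ell_1^{-2}$. For $j\ge-1$, let $D_j^\pm$ be the union of the connected $\pm$droplets of diameter at most $10\ell_j$, and let $U_j$ be the complement of $D_j^+\cup D_j^-$. The \textbf{effective field} is
\[
g_j(v)=\1_{\{v\in U_j\}}\Big(h(v)+\tfrac12\sum_{u\sim v,\ u\in D_j^+}m_{\{u,v\}}-\tfrac12\sum_{u\sim v,\ u\in D_j^-}m_{\{u,v\}}\Big),
\]
and we write $\Delta_j(\tau)=\E g_j(0)$. In particular $g_{-1}=h$ and $\Delta_{-1}(\tau)=d-\tau$. For $j\ge0$, the value $g_j(v)$ is determined by the demands within distance $11\ell_j$ of $v$. For all $j$,
\begin{equation}\label{eq:gbound}
|g_j(v)|\le\tau+\sum_{e\ni v}m_e.
\end{equation}

A \textbf{dyadic cube} of side $R\in\{1,2,4,\dots\}$ is a set $Rz+\{0,\dots,R-1\}^d$ with $z\in\Z^d$. Such a cube $Q$ is \textbf{$j$-rough} if $|g_j(Q)|>\eta R^{d-5/4}$. For $j\ge0$, a dyadic cube $Q$ of side $r_j$ is \textbf{$j$-marked} if at least one of the following holds.
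\begin{enumerate}[(M1)]
\item A nonempty connected droplet with diameter in $(\ell_{j-1},30\ell_j]$ comes within distance $1$ of $Q$.
\item An edge $e$ that meets $Q$ has $m_e<1-\eta$ (when $j=0$) or $m_e>\ell_{j-1}$ (when $j\ge1$).
\item $Q$ contains a $(j-1)$-rough dyadic cube with side in $[r_{j-1},r_j)$.
\end{enumerate}
This event is determined by the demands within distance $r_j$ of $Q$. If $Q$ is not $j$-marked, then $g_j=g_{j-1}$ on $Q$.

Let $\cE_0$ be the event that there is a rooted droplet of diameter at most $10\ell_1$. For $k\ge1$, let $\cE_k$ be the event that there is one with diameter in $(\ell_k,10\ell_{k+1}]$. We will estimate $\P(\cE_{k+1})$ using $g_k$, for each $k\ge-1$. To avoid boundary terms, we work on the discrete torus $\T_k$ of side
\[
N=128\,\ell_{k+2},
\]
with i.i.d.\ demands. All the definitions above make sense there, and Lemma~\ref{lem:droplets} still holds. By locality, passing to $\T_k$ does not change the probability of $\cE_{k+1}$. For $j\le k$, it also does not change the law of $g_j(v)$ or the probability that a cube is $j$-marked.

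For $k\ge0$, the demands on $\T_k$ are \textbf{regular} if the following hold.
\begin{enumerate}[(R1)]
\item All demands are at most $\ell_k$, and no dyadic cube with side in $[r_k,N]$ is $k$-rough.
\item At most $\ell_k$ cubes are $k$-marked.
\item For $0\le j<k$, every connected set $\Gamma$ of diameter greater than $\ell_k$ meets at most $r_j^{-d-5/2}|\Gamma|$ cubes that are $j$-marked.
\item $W^+(Y)\ne W^+(Y')$ whenever $Y'\subsetneq Y\subset\T_k$.
\end{enumerate}

\subsection{Excluding large droplets}\label{sec:exclude}

We use the edge isoperimetric inequality in the following form~\cite{BL}: if $Q$ is a cube and $Y\subset Q$ has $|Y|\le|Q|/2$, then at least $c|Y|^{1-1/d}$ edges of $\partial Y$ lie inside $Q$. It applies in particular to the whole torus.

For $Y\subset\T_k$, let $\Gamma(Y)$ be the set of endpoints of the edges in $\partial Y$. Given $\varphi\colon\T_k\to\R$ and a dyadic $R\le N/2$, let $a_R(v)$ be the maximum of $R^{1-d}|\varphi(Q)|$ over the dyadic cubes $Q$ of side $R$ inside the dyadic cube of side $2R$ that contains $v$. Put $a_N(v)=N^{1-d}|\varphi(\T_k)|$.

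\begin{lemma}\label{lem:dyadic}
If $|Y|\le N^d/2$, then
\[
|\varphi(Y)|\le C\sum_{v\in\Gamma(Y)}\ \sum_{R\le N\text{ dyadic}}a_R(v).
\]
\end{lemma}

\begin{proof}
Let $\varphi_R$ be the function obtained by averaging $\varphi$ over each dyadic cube of side $R$, so that $\varphi=\varphi_N+\sum_{R\le N/2}(\varphi_R-\varphi_{2R})$. On a dyadic cube $Q$ of side $2R$, the function $\varphi_R-\varphi_{2R}$ has sum zero and is bounded by $2a_R/R$, where $a_R$ is constant on $Q$. Its sum over $Y\cap Q$ therefore has absolute value at most
\[
\frac{2a_R}{R}\min\{|Y\cap Q|,|Q\setminus Y|\}\le Ca_R|\Gamma(Y)\cap Q|,
\]
by the isoperimetric inequality. In the same way, $|\varphi_N(Y)|\le Ca_N|\Gamma(Y)|$. Now sum over $Q$ and $R$.
\end{proof}

\begin{prop}\label{prop:det}
Let $k\ge0$. If the demands on $\T_k$ are regular, then $\cE_{k+1}$ does not occur.
\end{prop}

\begin{proof}
We drop the index $k$ from $\ell_k,\T_k,D_k^\pm,U_k$ and $g_k$. Call a set \emph{small} if its diameter is at most $\ell$. Suppose that $T$ is a rooted droplet with diameter in $(\ell_{k+1},10\ell_{k+2}]$. We treat the case of a $W^+_*$-droplet. The other case is identical after changing the signs of $h$ and $g$ and exchanging $D^+$ with $D^-$.

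On the torus, $W^-(Y^c)=W^+(Y)-W^+(\T)$. Since $D^-$ is a $-$droplet, Lemma~\ref{lem:droplets}(i) gives
\begin{equation}\label{eq:remove}
W^+(Y\setminus D^-)\ge W^+(Y)\qquad\text{for all }Y\subset\T,
\end{equation}
with strict inequality if $Y$ meets $D^-$. Taking $Y=D^+$ shows that $D^+\cap D^-=\emptyset$. For $S\subset U$, let $\partial_US$ be the set of edges between $S$ and $U\setminus S$. The definition of $g$ gives
\begin{equation}\label{eq:effective}
W^+(D^+\cup S)-W^+(D^+)=g(S)-\tfrac12m(\partial_US).
\end{equation}

\smallskip\noindent\emph{Step 1: enlarging the droplet.}
Let $A_0=T\cup D^+$, and let $A_1$ be the union of $A_0$ and all the small components of $A_0^c$. Let $A$ be a minimal maximizer of $W_*^+$ among the subsets of $A_1$. By Lemma~\ref{lem:droplets}(iii), $A$ is a $W^+_*$-droplet containing $A_0$. Put $S=A\cap U$, so that $A\setminus D^-=D^+\cup S$. Since $W^+(A)\ge W^+(D^+)-1$, we obtain from \eqref{eq:remove} and \eqref{eq:effective} that
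\begin{equation}\label{eq:gain}
g(S)-\tfrac12m(\partial_US)\ge-1.
\end{equation}

No small component of $A$ or of $A^c$ meets $U$. Indeed, a small component of $A$ misses the connected set $T$, and hence the origin. It is therefore a $+$droplet and lies in $D^+$. Next let $H$ be a small component of $A^c$. The components of $A_0^c$ that are not small are also components of $A^c$, so $H\subset A_1$. For $H'\subsetneq H$, the choice of $A$ and (R4) give
\[
W^-(H')-W^-(H)=W^+\big(A\cup(H\setminus H')\big)-W^+(A)<0.
\]
Thus $H$ is a $-$droplet and lies in $D^-$.

\smallskip\noindent\emph{Step 2: erasing the small contours.}
Link two edges of $\partial A$ if they lie in a common unit square, and call the resulting classes \emph{contours}. The endpoints of a contour form a connected set, and we call the contour small if this set is small.

A small contour $\gamma$ can be viewed as a set of edges of $\Z^d$. It contains an even number of edges of each unit square, and hence of each cycle. So $\gamma=\partial V_\gamma$ for some set $V_\gamma$. The complement of the smallest box containing $\gamma$ is connected, so we may choose $V_\gamma$ inside that box. Since $\partial V_\gamma\subset\partial A$, the set $V_\gamma$ is a union of small components of $A$ and of $A^c$. By Step~1 it misses both $U$ and $T$.

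Let $\hat A$ be the symmetric difference of $A$ and all the sets $V_\gamma$. Then $\partial\hat A$ is the union of the contours that are not small. Therefore
\begin{equation}\label{eq:hat}
T\subset\hat A,\qquad \hat A\cap U=S,\qquad\text{and no component of $\Gamma(\hat A)$ is small.}
\end{equation}

\smallskip\noindent\emph{Step 3: the weight of the marked cubes.}
Define
\[
\omega(v)=\sum_{j=0}^kr_j^2\,\1_{\{v\text{ lies in a $j$-marked cube}\}}.
\]
If a set $\Gamma$ has no small component, then (R2) and (R3) give
\begin{equation}\label{eq:weight}
\omega(\Gamma)\le\sum_{0\le j<k}r_j^{-1/2}|\Gamma|+\ell r_k^{d+2}\le\eta|\Gamma|+\ell_{k+1}^{1/2}.
\end{equation}
If $\omega(v)=0$, then $v$ and its neighbors lie in $U$ by (M1), and the edges at $v$ have demand at least $1-\eta$ by (M2). Hence
\begin{equation}\label{eq:cut}
m(\partial_US)\ge(1-\eta)|\partial\hat A|-2d\,\omega(\Gamma(\hat A)).
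\end{equation}

Take $\varphi=g$ in the definition of $a_R$. We claim that
\begin{equation}\label{eq:aR}
\sum_Ra_R(v)\le C\eta+\omega(v)\qquad\text{for all }v.
\end{equation}
If $R\ge r_k$, then $a_R(v)\le\eta R^{-1/4}$ by (R1). Suppose that $r_{j-1}\le R<r_j$ with $0\le j\le k$, and that $v$ lies in no $i$-marked cube with $j\le i\le k$. Then $g=g_{j-1}$ on the dyadic cube of side $r_j$ containing $v$, and $a_R(v)\le\eta R^{-1/4}$ by (M3). These scales contribute at most $C\eta$. If any scales remain, they satisfy $R<r_i$, where $i\le k$ is the largest index for which $v$ lies in an $i$-marked cube. The edges meeting that cube have demand at most $\ell_i$, by (M2) at index $i+1$ or by (R1). In view of \eqref{eq:gbound}, the remaining scales contribute at most $C\ell_ir_i\le r_i^2$. This proves \eqref{eq:aR}.

\smallskip\noindent\emph{Step 4: $\hat A$ fills at most half of the torus.}
We claim that every $u\in S$ is within distance $\ell+1$ of $T$ or of a $k$-marked cube. Suppose not. Then $u$ lies in a small component $H$ of $A_0^c$ that is not adjacent to $T$. So all the outer neighbors of $H$ lie in $D^+$. Let $V$ be the union of the components of $D^+$ adjacent to $H$.

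Each of these components is small. Otherwise, build it up from connected $+$droplets of diameter at most $10\ell$, starting with one adjacent to $H$ and keeping the union connected. At some stage we get a connected droplet adjacent to $H$ with diameter in $(\ell,11\ell+1]$. Then $H$ meets a $k$-marked cube by (M1), contrary to our assumption.

Put $Z=A\cap H$. All neighbors of $Z$ lie in $H\cup V$, so for $Z'\subsetneq Z$,
\[
W^+(V\cup Z)-W^+(V\cup Z')=W_*^+(A)-W_*^+\big(A\setminus(Z\setminus Z')\big)>0.
\]
Since $V$ is a $+$droplet, Lemma~\ref{lem:droplets}(i) now shows that $V\cup Z$ is a $+$droplet. Its diameter is at most $3\ell+2$, so $u\in Z\subset D^+$. This contradicts $u\in U$ and proves the claim.

By the claim and (R2), $|S|\le(N/4)^d+\ell(3r_k)^d$. By \eqref{eq:weight} with $\Gamma=\T$, we have $|U^c|\le\omega(\T)\le\eta N^d+\ell_{k+1}^{1/2}$. Hence $|\hat A|\le|S|+|U^c|\le N^d/2$.

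\smallskip\noindent\emph{Step 5: conclusion.}
Since $g$ vanishes outside $U$, we have $g(S)=g(\hat A)$. Apply Lemma~\ref{lem:dyadic} to $\hat A$ and use \eqref{eq:gain}--\eqref{eq:aR}. This gives
\[
-1\le g(\hat A)-\tfrac12m(\partial_US)\le-\big(\tfrac12-C\eta\big)|\partial\hat A|+C\ell_{k+1}^{1/2}.
\]
As $\eta$ is small, $|\partial\hat A|\le C\ell_{k+1}^{1/2}$. But $|\hat A|\ge|T|\ge\ell_{k+1}$, so the isoperimetric inequality gives $|\partial\hat A|\ge c\ell_{k+1}^{2/3}$. This is a contradiction when $L$ is large.
\end{proof}

\subsection{Probabilistic estimates}\label{sec:prob}

We first bound the probability that a cube is rough. This is the step that fails in two dimensions.

\begin{lemma}\label{lem:rough}
Let $-1\le j\le k$ and suppose that $|\Delta_j(\tau)|\le\ell_{j+2}^{-2}$. If $Q\subset\T_k$ is a dyadic cube with side $R\in[r_j,128\ell_{j+2}]$, then
\[
\P(Q\text{ is $j$-rough})\le\begin{cases}2\exp(-c\lambda R^{1/2})&\text{if }j=-1,\\ 2\exp(-cR^{1/4})&\text{if }j\ge0.\end{cases}
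\]
\end{lemma}

\begin{proof}
Put $s=\frac12\eta R^{d-5/4}$ and $X=g_j(Q)-\E g_j(Q)$. Since $|\E g_j(Q)|\le s$, it suffices to bound $\P(|X|>s)$.

If $j=-1$, then $X=\sum_ew_e(m_e-1)$, with at most $2dR^d$ terms and $0\le w_e\le1$. By \eqref{eq:con} and Chernoff's bound, $\P(|X|>s)\le2\exp(-c\lambda s^2/R^d)$. Moreover, $s^2/R^d=\frac14\eta^2R^{d-5/2}\ge cR^{1/2}$.

Let $j\ge0$. By \eqref{eq:gbound} and \eqref{eq:con}, $\E e^{t(g_j(v)-\Delta_j)}\le e^{Ct^2}$ for $|t|\le c$. Split the nodes into the $\chi=(32\ell_j)^d$ residue classes modulo $32\ell_j$. The values of $g_j$ on one class are independent, so H\"older's inequality gives $\E e^{tX}\le\exp(C\chi t^2R^d)$ for $|t|\le c/\chi$. Hence $\P(|X|>s)\le2\exp(-cs^2/(\chi R^d))$. This suffices, because $\ell_j^d\le R^{1/4}$.
\end{proof}

Put $p_k=\ell_{k+3}^{-10d}$.

\begin{lemma}\label{lem:induction}
Suppose that the law of the demands is atomless. Let $k\ge-1$, and let $\tau$ satisfy
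\[
|\Delta_j(\tau)|\le\ell_{j+2}^{-2}\qquad\text{for all }-1\le j\le k.
\]
Then $\P(\cE_{k+1})\le p_{k+1}$. If $k\ge0$, then in fact $\P(\cE_{k+1})\le\exp(-\ell_k^{1/3})$.
\end{lemma}

\begin{proof}
First let $k=-1$. By \eqref{eq:con} and Lemma~\ref{lem:rough}, outside an event of probability $CN^de^{-c\lambda}$, all demands on $\T_{-1}$ are at least $1-\eta$ and no dyadic cube is $(-1)$-rough. This probability is at most $p_0$ by \eqref{eq:l0}, if $c_1$ is small. Outside that event, Lemma~\ref{lem:dyadic} with $\varphi=h$ shows that every nonempty $T$ of diameter at most $10\ell_1$ satisfies
\[
W^\pm(T)\le-\big(\tfrac12-C\eta\big)|\partial T|\le-\tfrac14\cdot2d<-1.
\]
So $W_*^\pm(T)<0$, and $T$ is not a rooted droplet.

Now let $k\ge0$. By induction, $\P(\cE_j)\le p_j$ for $0\le j\le k$. We claim that for such $j$, each dyadic cube $Q$ of side $r_j$ satisfies
\begin{equation}\label{eq:marked}
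\P(Q\text{ is $j$-marked})\le\ell_{j+2}^{-5d}.
\end{equation}
For $j\ge1$, condition (M1) implies one of at most $Cr_j^d$ translates of $\cE_{j-1}\cup\cE_j$. So its probability is at most $Cr_j^d\ell_{j+2}^{-10d}$. By \eqref{eq:con} and Lemma~\ref{lem:rough}, conditions (M2) and (M3) have probability at most $Cr_j^d\exp(-c\ell_{j-1})$. For $j=0$, the three conditions have total probability at most $Cr_0^d(p_0+e^{-c\lambda})$. In both cases \eqref{eq:marked} follows.

The dyadic cubes of side $r_j$ split into $4^d$ classes, within each of which the marks are independent. If $X$ counts the $j$-marked cubes in a fixed family, then H\"older's inequality gives
\begin{equation}\label{eq:mgf}
\E e^X\le\exp(C\,\E X).
\end{equation}

We now check regularity. Condition (R4) holds almost surely by \eqref{eq:plus}, since $\tau>0$ and the law is atomless. Condition (R1) fails with probability at most $CN^de^{-c\ell_k}$, by \eqref{eq:con} and Lemma~\ref{lem:rough}. By \eqref{eq:marked}, the expected number of $k$-marked cubes in $\T_k$ is at most one. So by \eqref{eq:mgf}, condition (R2) fails with probability at most $Ce^{-\ell_k}$.

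For (R3), fix $j<k$ and put $s=r_j^{d+3}\le\ell_k^{1/2}$. Let $\Gamma$ be connected, with diameter greater than $\ell_k$, and let $n$ be the number of dyadic cubes of side $s$ that it meets. Each such cube has at least $s$ points of $\Gamma$ within distance $s$. Hence
\[
\ell_k^{1/2}\le\ell_k/s\le n\le C|\Gamma|/s.
\]
These $n$ cubes form a connected family, and there are at most $N^dC^n$ connected families of size $n$. In a fixed family, the number $X$ of $j$-marked cubes has mean at most $n$, by \eqref{eq:marked}. By \eqref{eq:mgf} and a union bound, there is a constant $C'$ such that, outside an event of probability $2N^d\exp(-\ell_k^{1/2})$, we have $X\le C'n$ for every connected family of size $n\ge\ell_k^{1/2}$. This implies (R3) for the index $j$, as $L$ is large.

Adding these bounds and applying Proposition~\ref{prop:det}, we get $\P(\cE_{k+1})\le\exp(-\ell_k^{1/3})\le p_{k+1}$.
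\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to find one level at which all the means $\Delta_k$ are small.

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose first that the law of the demands is atomless. At a fixed level $\tau>0$, the differences \eqref{eq:plus} and \eqref{eq:minus} with $S\ne\emptyset$ are almost surely nonzero. So $g_k(0)$ is almost surely continuous at that level, and $\Delta_k$ is continuous by \eqref{eq:gbound} and dominated convergence.

Put $\delta_k=\ell_{k+2}^{-2}$. We construct compact intervals $I_{-1}\supset I_0\supset\cdots$ such that $|\Delta_k|\le\delta_k$ on $I_k$, with $\Delta_k=\delta_k$ at the left endpoint and $\Delta_k=-\delta_k$ at the right endpoint. Start with $I_{-1}=[d-\delta_{-1},d+\delta_{-1}]$.

Suppose that $I_k$ has been constructed. Let $\tau\in I_k$ and put $k'=\max\{k,0\}$. If $g_{k+1}(0)\ne g_k(0)$, then $\cE_{k'}$ or one of its $2d$ nearest translates occurs. By \eqref{eq:gbound}, the Cauchy--Schwarz inequality and Lemma~\ref{lem:induction},
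\[
|\Delta_{k+1}(\tau)-\Delta_k(\tau)|\le Cp_{k'}^{1/2}\le\delta_k/2.
\]
Hence $\Delta_{k+1}>\delta_{k+1}$ at the left endpoint of $I_k$, and $\Delta_{k+1}<-\delta_{k+1}$ at the right endpoint. Let $I_{k+1}$ end at the first point of $I_k$ where $\Delta_{k+1}=-\delta_{k+1}$, and begin at the last earlier point where $\Delta_{k+1}=\delta_{k+1}$.

Take $\tau\in\bigcap_kI_k$. Then Lemma~\ref{lem:induction} applies for every $k$, and a rooted droplet exists with probability at most $\sum_{k\ge0}p_k\le\ell_0^{-1}$. For $r\ge10\ell_1$, one of diameter greater than $r$ exists with probability at most
\[
\sum_{k\ge1:\ 10\ell_{k+1}>r}\exp\big(-\ell_{k-1}^{1/3}\big)\le\exp(-r^c).
\]

For a general law, put $m_e^{(n)}=(1-\frac1n)m_e+\frac1n\xi_e$, where the $\xi_e$ are uniform on $[0,2]$ and independent of each other and of $m$. These demands are atomless, have mean one, and satisfy \eqref{eq:con} when $n\ge\lambda$. Let $\tau_n$ be the levels just constructed for them, and pass to a subsequence along which $\tau_n\to\tau$. For a given finite set, being a rooted droplet is an open condition on the level and on finitely many demands. So a rooted droplet for $(m,\tau)$ is also one for $(m^{(n)},\tau_n)$ when $n$ is large. Both bounds now follow from Fatou's lemma.
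\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:main} with $\ell_0$ the largest power of two not exceeding $e^{c_1\lambda}$. The displayed estimate follows from Lemma~\ref{lem:absorb}. By ergodicity, almost surely some node absorbs $\mu$, and load percolates from that node.

Suppose that the component of the origin in $\{x>\tau\}$ has diameter greater than $r$. It contains a finite connected set that has diameter greater than $r$ and contains the origin. By Lemmas~\ref{lem:droplets} and~\ref{lem:levels}, each point of this set lies in a connected $+$droplet, and the union of these is a rooted droplet of diameter greater than $r$. The same argument applies to $\{x<\tau\}$. So the last assertion also follows from Proposition~\ref{prop:main}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:density}}\label{sec:density}

In our normalization $\lambda m_e$ is $\mathrm{Poisson}(\lambda)$, and $|\tau-d|\le e^{-c\lambda}$. Put $\kappa=d(1-\log2)$ and $q=\P(\sum_{e\ni0}m_e<\tau)$. Stirling's formula gives $q=\Theta(\lambda^{-1/2}e^{-\kappa\lambda})$, and clearly $\P(x_0\ne\tau)\ge q$. If $x_0\ne\tau$, then the origin lies in a connected droplet $T$. For the upper bound, we first show that $T$ has bounded size outside an event of probability $O(e^{-2\kappa\lambda})$.

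Apply Proposition~\ref{prop:main} again, this time with $\ell_0$ comparable to a large fixed power of $\lambda$. It produces the same level $\tau$, because $x_0$ cannot have two atoms of mass greater than $\frac12$. Outside an event of probability $e^{-\lambda^2}$, we then have $\diam T\le10\ell_1$. So we may work on $\T_{-1}$, whose side $N$ is now polynomial in $\lambda$.

By Lemma~\ref{lem:rough}, there is a dyadic constant $R_0$ such that, outside an event of probability $e^{-2\kappa\lambda}$, no cube of side at least $R_0$ is $(-1)$-rough. To treat smaller cubes, put $\beta=\eta/R_0$ and
\[
Z=\sum_{e\subset\T_{-1}}\big(|m_e-1|-\beta\big)^+.
\]
By \eqref{eq:con}, $\P(|m_e-1|>\beta+u)\le2\exp(-\lambda\beta^2/4-\lambda\beta u/2)$ for $u\ge0$. Therefore, for large $\lambda$,
\[
\E e^{\lambda\beta Z/4}\le\big(1+2e^{-\lambda\beta^2/4}\big)^{dN^d}\le2.
\]
So there is a constant $K$ such that $Z\le K$ outside an event of probability $2e^{-2\kappa\lambda}$.

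Apply Lemma~\ref{lem:dyadic} to $T$ with $\varphi=h$. The scales $R\ge R_0$ contribute at most $C\eta|\partial T|$. Since $|\tau-d|\le\beta$, each scale $R<R_0$ contributes at most $C\beta R|\partial T|+CRZ$. Also, $m(\partial T)\ge(1-\beta)|\partial T|-Z$. Altogether,
\[
W^\pm(T)\le-\big(\tfrac12-C\eta\big)|\partial T|+CR_0K.
\]
A nonempty $\pm$droplet has $W^\pm(T)>0$, so $|\partial T|$ is bounded by a constant. This leaves finitely many possibilities for $T$, independently of $\lambda$.

Fix one of them, and put $n=|T|$ and $u=|\partial T|/(2dn)$. The inequality $|\partial T|\ge2dn^{1-1/d}$ in $\Z^d$ gives $n^{-1/d}\le u\le1$. If $n=1$, then $T$ is not a $+$droplet, and it is a $-$droplet with probability $q$. Let $n\ge2$, so that $u<1$. There are $dn(1-u)$ edges inside $T$, and $dn(1+u)$ edges that meet $T$. Since $\tau\to d$, Chernoff's bound for Poisson variables gives
\[
\P\big(W^\pm(T)>0\big)\le\exp\big(-\lambda\,[\,dn\,\psi(\mp u)+o(1)\,]\big),\qquad\text{where }\psi(w)=w-\log(1+w).
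\]
For $-1<w\le1$ we have $\psi(w)=w^2\int_0^1\frac{t\,dt}{1+wt}\ge(1-\log2)w^2$. Hence $dn\,\psi(\mp u)\ge\kappa n^{1-2/d}\ge2^{1/3}\kappa$. So the sets with $n\ge2$ contribute $o(q)$ in total, and the theorem follows. \qed

\section{No load percolation in $d\le2$}\label{sec:low}

In this section we prove Theorem~\ref{thm:low}. Let $\nu$ be the law of the demands. The hypothesis on its atoms says that $\nu((s,\infty))>0$ for $\nu$-almost every $s$.

We need the following result of Gandolfi, Keane and Russo~\cite{GKR}. Consider a random subset of $\Z^2$ whose law is positively associated, invariant under translations and reflections in the axes, and ergodic under the horizontal and the vertical shift separately. If it has an infinite component with positive probability, then almost surely its complement has none.

\begin{lemma}\label{lem:GKR}
Let $d=2$. For each $\tau$, at least one of the sets $\{x>\tau\}$ and $\{x\le\tau\}$ almost surely has no infinite component. There is a constant $\tau_*$ such that, almost surely, every infinite connected set of nodes with identical load has load $\tau_*$.
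\end{lemma}

\begin{proof}
By Lemma~\ref{lem:levels}, $\{x>\tau\}$ is almost surely the union of the $+$droplets. This union is an increasing function of the i.i.d.\ demands, and it commutes with the symmetries of the lattice. So it is mixing, and it is positively associated by Harris's inequality. The first claim now follows from the quoted result.

Let $\tau_*$ be the supremum of the levels $\sigma$ for which $\{x>\sigma\}$ almost surely has an infinite component. Almost surely, for all rational $\sigma>\tau_*$ the set $\{x>\sigma\}$ has no infinite component, by ergodicity. By the first claim, the same holds for $\{x\le\sigma\}$ for all rational $\sigma<\tau_*$. This gives the second claim. (If $\tau_*$ is infinite, there are no such sets, and any constant will do.)
\end{proof}

Fix a level. Call an edge \textbf{free} if no $+$droplet contains both its endpoints and no $-$droplet contains either of them. Write $m^{e,s}$ for the demands obtained by setting $m_e$ equal to $s$.

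\begin{lemma}\label{lem:AW}
Let $d=2$, and fix a level $\tau$ and an edge $e$. Almost surely, there is no $t>0$ such that $e$ is free for $m^{e,s}$ for all $s\in(m_e,m_e+t)$.
\end{lemma}

\begin{proof}
Suppose otherwise. Let $\phi(s)=s/(1+s)-\E[m_e/(1+m_e)]$. This function is strictly increasing, bounded by one in absolute value, and has mean zero under $\nu$. Define
\[
Z_e=\min\bigg\{1,\ \iint_{s<s'}\mathrm{Leb}\big\{u\in(s,s'):e\text{ is free for }m^{e,u}\big\}\,\big(\phi(s')-\phi(s)\big)\,\nu(ds)\,\nu(ds')\bigg\}.
\]
By our supposition and the hypothesis on $\nu$, the mean $a=\E Z_e$ is positive. By symmetry it is the same for all edges.

Let $\Lambda=\{1,\dots,n\}^2$, and write $m(T,\Lambda^c)$ for the total demand of the edges between $T$ and $\Lambda^c$. Put
\[
G=\max_{T\subset\Lambda}\big[W^+(T)+m(T,\Lambda^c)\big]-\max_{T\subset\Lambda}W^+(T),
\]
so that $0\le G\le m(\partial\Lambda)$. The expression in square brackets differs from $W^-(\Lambda\setminus T)$ by a quantity that does not depend on $T$. Let $T^\pm$ be the minimal maximizers of $W^\pm$ among the subsets of $\Lambda$. They are $\pm$droplets, and so they are disjoint by Lemma~\ref{lem:levels}. For an edge $e\subset\Lambda$, the function $G$ is continuous and piecewise linear in $m_e$, and outside a finite set of values,
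\[
\frac{\partial G}{\partial m_e}=\1_{\{e\cap T^-=\emptyset\}}-\1_{\{e\subset T^+\}}\ge\1_{\{e\text{ is free}\}}.
\]
Consequently,
\begin{equation}\label{eq:cov}
\int G(m^{e,s})\phi(s)\,\nu(ds)=\iint_{s<s'}\big(G(m^{e,s'})-G(m^{e,s})\big)\big(\phi(s')-\phi(s)\big)\,\nu(ds)\,\nu(ds')\ge Z_e.
\end{equation}

Fix $K>8\mu/a$ and let $n>K$. For $0\le\theta\le K/n$, let $\P_\theta$ have density $\prod_{e\subset\Lambda}(1+\theta\phi(m_e))$ with respect to $\P$. The second moment of this density is at most $e^{2K^2}$. By the ergodic theorem, $n^{-2}\sum_{e\subset\Lambda}Z_e\to2a$ in probability under $\P$. By the Cauchy--Schwarz inequality, the same holds under $\P_\theta$, uniformly in $\theta$. Differentiating the density and using \eqref{eq:cov}, we get for large $n$
\[
\frac{d}{d\theta}\E_\theta G\ge\E_\theta\sum_{e\subset\Lambda}Z_e\ge\frac{an^2}2.
\]
Hence $\E_{K/n}G\ge aKn/2>4\mu n$. But the law of the demands on $\partial\Lambda$ does not depend on $\theta$, so $\E_{K/n}G\le\mu|\partial\Lambda|=4\mu n$. This is a contradiction.
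\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Let $f$ and $v_0,v_1,\dots$ be as in \eqref{eq:path}. Put $e_i=\{v_i,v_{i+1}\}$ and $\tau=x_{v_0}$.

First let $d=1$. The numbers $w_i=f_{e_i,v_{i+1}}$ satisfy $w_{i+1}-w_i=m_{e_{i+1}}-\tau$ and $0\le w_i\le m_{e_i}$. Almost surely $m_{e_i}=o(i)$, so the law of large numbers forces $\tau=\mu$. The partial sums of $m_{e_i}-\mu$ are then bounded below. This has probability zero, because they form a nondegenerate random walk of mean zero.

Now let $d=2$. By Lemma~\ref{lem:GKR}, we may assume that $\tau=\tau_*$. If $\{x\le\tau_*\}$ almost surely has no infinite component, we are done. So, by the same lemma, we may assume that $\{x>\tau_*\}$ almost surely has none.

Put $e=e_0$. No $-$droplet at level $\tau$ meets $e$, and this stays true when $m_e$ is raised. By Lemma~\ref{lem:AW}, there are therefore arbitrarily small $t>0$ for which some $+$droplet $T$ for the demands $m^{e,m_e+t}$ contains $e$. Put $S=T\cap\{x\le\tau\}$, which contains $v_0$. Let $M$ be the total original demand of the edges inside $T$ that meet $S$. Then $M+t>\tau|S|$ by \eqref{eq:plus}. Under $f$, all of $M$ goes to $S$, and $x(S)\le\tau|S|$. Hence the edges of $\partial T$ give less than $t$ to $S$ in total.

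It follows that if $t<\min_{i<n}f_{e_i,v_i}$, then the path cannot leave $T$ during its first $n$ steps. Moreover, $T$ remains a $+$droplet when $m_e$ is raised further. Since $n$ is arbitrary, the following event $\mathcal F_e$ occurs: for every $s>m_e$, the union of the $+$droplets for $m^{e,s}$ at level $\tau_*$ has an infinite component.

Suppose that $\P(\mathcal F_e)>0$ for some edge $e$, and resample $m_e$ independently. By the hypothesis on $\nu$, there is positive probability that $\mathcal F_e$ occurs and the new value exceeds the old one. The resampled demands have the original law, so $\{x>\tau_*\}$ has an infinite component with positive probability, contrary to our assumption. Hence $\P(\mathcal F_e)=0$ for every edge, and almost surely there is no path as in \eqref{eq:path}.
\end{proof}

\section{Open problems}

Our arguments leave the following questions unanswered.

\subsection{A single critical mean}
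For Poisson demands in $d\ge3$, load percolates when $\lambda$ is large and does not when $\lambda$ is small. Is there a single critical value? Raising the demands makes the edges more flexible, but it also moves the level $\tau$, and we do not know of a monotone coupling.

\subsection{The size of the exceptional components}
The exponent $c$ in the bound $\exp(-r^c)$ of Theorem~\ref{thm:main} is very small. For Poisson demands, the probability in question decays at most exponentially in $r$, since all the edges meeting a straight segment may have zero demand. Is the true decay exponential?

\subsection{Bounded discrete demands in the plane}
Theorem~\ref{thm:low} does not cover Bernoulli demands, because its proof raises the demand of a single edge. We expect that in $d=2$ there is no load percolation for any nonconstant law of finite mean.

\begin{thebibliography}{99}

\bibitem{AP} M.~Aizenman and R.~Peled. A power-law upper bound on the correlations in the 2D random field Ising model. \emph{Comm. Math. Phys.} 372 (2019).

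\bibitem{AW} M.~Aizenman and J.~Wehr. Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.} 130 (1990).

\bibitem{AS} V.~Anantharam and J.~Salez. The densest subgraph problem in sparse random graphs. \emph{Ann. Appl. Probab.} 26 (2016).

\bibitem{BL} B.~Bollob\'as and I.~Leader. Edge-isoperimetric inequalities in the grid. \emph{Combinatorica} 11 (1991).

\bibitem{BK} J.~Bricmont and A.~Kupiainen. Phase transition in the 3d random field Ising model. \emph{Comm. Math. Phys.} 116 (1988).

\bibitem{Chambolle} A.~Chambolle. Total variation minimization and a class of binary MRF models. In \emph{Energy Minimization Methods in Computer Vision and Pattern Recognition}, Springer, 2005.

\bibitem{CGGK} J.~T.~Cox, A.~Gandolfi, P.~S.~Griffin and H.~Kesten. Greedy lattice animals I: Upper bounds. \emph{Ann. Appl. Probab.} 3 (1993).

\bibitem{DA} P.~Delgosha and V.~Anantharam. Load balancing in hypergraphs. \emph{J. Stat. Phys.} 173 (2018).

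\bibitem{DZ} J.~Ding and Z.~Zhuang. Long range order for random field Ising and Potts models. \emph{Comm. Pure Appl. Math.} 77 (2024).

\bibitem{ESY} D.~Elboim, Y.~Spinka and O.~Yakir. Optimal matchings of randomly perturbed lattices. arXiv preprint, 2025.

\bibitem{FFS} D.~S.~Fisher, J.~Fr\"ohlich and T.~Spencer. The Ising model in a random magnetic field. \emph{J. Stat. Phys.} 34 (1984).

\bibitem{GKR} A.~Gandolfi, M.~Keane and L.~Russo. On the uniqueness of the infinite occupied cluster in dependent two-dimensional site percolation. \emph{Ann. Probab.} 16 (1988).

\bibitem{Hajek90} B.~Hajek. Performance of global load balancing by local adjustment. \emph{IEEE Trans. Inform. Theory} 36 (1990).

\bibitem{Hajek96} B.~Hajek. Balanced loads in infinite networks. \emph{Ann. Appl. Probab.} 6 (1996), 48--75.

\bibitem{Imbrie} J.~Z.~Imbrie. The ground state of the three-dimensional random-field Ising model. \emph{Comm. Math. Phys.} 98 (1985).

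\bibitem{IM} Y.~Imry and S.-k.~Ma. Random-field instability of the ordered state of continuous symmetry. \emph{Phys. Rev. Lett.} 35 (1975).

\bibitem{Laczkovich} M.~Laczkovich. Uniformly spread discrete sets in $\R^d$. \emph{J. London Math. Soc.} 46 (1992).

\bibitem{Timar} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013).

\bibitem{Zahradnik} M.~Zahradn\'ik. An alternate version of Pirogov--Sinai theory. \emph{Comm. Math. Phys.} 93 (1984).

\end{thebibliography}

\end{document}
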